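# A short proof of the Glivenko–Cantelli theorem under informative selection from a finite population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a sample drawn from a finite population by a mechanism that may depend on the responses. Bonnéry, Breidt and Coquet gave second-order conditions for the unweighted empirical cumulative distribution function (c.d.f.) to converge uniformly, both in $L_2$ and, after a coupling that leaves the responses untouched, almost surely. We give a short proof of both results. The area of a triangle bounds the squared uniform error by an integral of pointwise errors, and the coupling only has to separate good samples from bad ones. Two examples show that the published conditions must be read as the original proofs use them, at every threshold in $(-\infty,\infty]$. The new argument covers every design that meets the literal conditions and for which the conclusion is true.

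## 1. Introduction

Consider a finite population whose responses are independent and identically distributed (i.i.d.) with density $f$. Selection that depends on the responses is called informative. It changes the law of a sampled response and can make the sampled responses dependent. Pfeffermann *et al.* [8] proposed to treat them nonetheless as independent draws from a weighted version of $f$. Bonnéry *et al.* [4] supported this practice with a Glivenko–Cantelli theorem, in an $L_2$ form and an almost sure form, and later studied the associated likelihood estimators [5]. A related literature treats empirical processes weighted by inverse inclusion probabilities, under different assumptions (Boistard *et al.* [3]; Han and Wellner [6], with a correction by Popov [10]).

The proof in [4] is the only earlier one that we know. It obtains uniform convergence of the numerator of the empirical c.d.f. from finer and finer quantile grids, estimates a ratio in the uniform norm, and repeats both steps conditionally on the responses. It then builds a coupling by ranking all possible samples according to their error.

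We replace these steps by two observations. First, if $H:\mathbb R\to[0,1]$ is nondecreasing and $K$ is a continuous c.d.f., then

$$
\|H-K\|_\infty^2\le 2\int|H-K|\,dK. \tag{1}
$$

Expectations pass through the integral, so no grid is needed, and only ratios of real random variables occur. One lemma then serves both theorems. Second, the samples need not be ranked. It is enough to place those with small error before the others.

The ingredients are classical. Inequality (1) is a form of the comparison between the Kolmogorov and Wasserstein distances (e.g., Ross [11], Proposition 1.2), and it quantifies a theorem of Pólya [9]. Driving all samples by one uniform variable is taken from [4]. Reserving a shrinking interval for bad outcomes is familiar from proofs of Skorokhod's theorem (e.g., Billingsley [1], Theorem 6.7). We also use an envelope argument that goes back to Maker [7]. None of these results is assumed: beyond basic integration theory, the proofs of the two theorems use only the strong law of large numbers.

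The hypotheses need one clarification. Read literally, both theorems of [4] are false, because their conditions are printed for fewer thresholds than their proofs use. Section 2 states the conditions as they are used and shows that nothing true is lost. Section 3 gives the counterexamples. The complete proof of both theorems is in Appendix A.

## 2. Results

### 2.1. Asymptotic framework and assumptions

The framework is that of [4]. Let $Y=(Y_k)_{k\ge1}$ be i.i.d. real random variables on $(\Omega,\mathscr A,\mathrm P)$, with c.d.f. $F$ and density $f$ with respect to Lebesgue measure $\lambda$. The $\gamma$th population is $U_\gamma=\{1,\dots,N_\gamma\}$, where $N_\gamma\uparrow\infty$, and its responses are $\mathcal Y_\gamma=(Y_k)_{k\in U_\gamma}$. The sample is $\mathcal I_\gamma=(I_{\gamma k})_{k\in U_\gamma}$, where $I_{\gamma k}\in\mathbb N=\{0,1,\dots\}$ counts the selections of unit $k$. Its size is $n_\gamma=\sum_kI_{\gamma k}$. Limits are taken as $\gamma\to\infty$ unless stated otherwise.

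For $y=(y_k)_{k\ge1}$, the design is the probability kernel

$$
g_\gamma(i,y)=\mathrm P\bigl(\mathcal I_\gamma=i\mid\mathcal Y_\gamma=(y_1,\dots,y_{N_\gamma})\bigr),\qquad i\in\mathbb N^{N_\gamma}.
$$

It is assumed invariant under relabelling of the units, so the pairs $(I_{\gamma k},Y_k)$, $k\in U_\gamma$, are exchangeable. We write $\mathrm P_y$, $\mathrm E_y$ and $\operatorname{Var}_y$ when the responses are fixed at $y$ and the sample has law $g_\gamma(\cdot,y)$. "Almost every $y$" refers to the law of $Y$. For $\alpha\in(-\infty,\infty]$, let $\mathbf 1_\alpha(t)=\mathbf 1\{t\le\alpha\}$.

**Definition 1.** The empirical c.d.f. is

$$
F_\gamma(\alpha)=\frac{\sum_{k\in U_\gamma}\mathbf 1_\alpha(Y_k)I_{\gamma k}}{\max(n_\gamma,1)}.
$$

**Definition 2.** Let

$$
\begin{aligned}
m_\gamma(t)&=\mathrm E[I_{\gamma1}\mid Y_1=t],\\
m'_\gamma(t,u)&=\mathrm E[I_{\gamma1}\mid Y_1=t,\,Y_2=u],\\
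c_\gamma(t,u)&=\operatorname{Cov}(I_{\gamma1},I_{\gamma2}\mid Y_1=t,\,Y_2=u),\\
d_\gamma(t,u)&=m'_\gamma(t,u)\,m'_\gamma(u,t)-m_\gamma(t)\,m_\gamma(u).
\end{aligned}
$$

**A0.** There are measurable functions $M,m\ge0$ such that $m_\gamma\le M$ for all $\gamma$, $\int Mf\,d\lambda<\infty$, $m_\gamma\to m$ pointwise, and $\mu=\int mf\,d\lambda>0$.

**Definition 3.** Under A0, the limit c.d.f. and the uniform error are

$$
F_s(\alpha)=\frac1\mu\int\mathbf 1_\alpha\, mf\,d\lambda,\qquad D_\gamma=\|F_\gamma-F_s\|_\infty .
$$

Note that $F_s$ is continuous.

**A1 (Conditions for $L_2$ convergence).** We have $\mathrm E[I_{\gamma1}^2]=o(N_\gamma)$ and, for every $\alpha\in(-\infty,\infty]$,

$$
\kappa_\gamma(\alpha)=\iint\mathbf 1_\alpha(t)\mathbf 1_\alpha(u)\,(c_\gamma+d_\gamma)(t,u)\,f(t)f(u)\,dt\,du\to0. \tag{2}
$$

Call a sequence $y$ *regular* if $N_\gamma^{-1}\sum_{k\in U_\gamma}\mathbf 1_\alpha(y_k)\to F(\alpha)$ uniformly in $\alpha$.

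**A2 (Conditions for almost sure convergence).** For every regular $y$ and every $\alpha\in(-\infty,\infty]$,

$$
\operatorname{Var}_y\Bigl(\sum_{k\in U_\gamma}\mathbf 1_\alpha(y_k)I_{\gamma k}\Bigr)=o(N_\gamma^2), \tag{3a}
$$

$$
\sum_{k\in U_\gamma}\mathbf 1_\alpha(y_k)\bigl(\mathrm E_y[I_{\gamma k}]-m_\gamma(y_k)\bigr)=o(N_\gamma). \tag{3b}
$$

**Remark (relation to the printed conditions).** Write A1° and A2° for the conditions as printed in [4]. They differ from A1 and A2 in three ways.

- A1° states (2) only at $\alpha=\infty$, separately for $c_\gamma$ and $d_\gamma$. The proofs of Lemmas 1 and 2 of [4] use both limits at every $\alpha$. Condition (2) holds if the printed integrands are read in absolute value. By dominated convergence, it also follows from the pointwise conditions A3 of [4].
- A2° states (3a) and (3b) only for real $\alpha$. The proof of Lemma 4 of [4] also uses $\alpha=\infty$, for the denominator of $F_\gamma$.
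- A1° further requires $\mathrm P(n_\gamma=0)\to0$, and A2° requires $\mathrm P_y(n_\gamma=0)\to0$ for regular $y$. We need neither condition.

### 2.2. Uniform convergence of the empirical c.d.f.

The following are Theorems 1 and 2 of [4].

#### 2.2.1. Uniform $L_2$ convergence

**Theorem 1.** *If A0 and A1 hold, then $\mathrm E\|F_\gamma-F_s\|_\infty^2\to0$.*

#### 2.2.2. Uniform almost sure convergence

**Theorem 2.** *Assume A0 and A2. Equip $\Omega\times[0,1]$ with $\mathrm P'=\mathrm P\otimes\lambda_{[0,1]}$, and keep the original responses by setting $\mathcal Y'_\gamma(\omega,x)=\mathcal Y_\gamma(\omega)$. There are samples $\mathcal I'_\gamma$ on this space such that*

- *for every $\gamma$, the pair $(\mathcal I'_\gamma,\mathcal Y'_\gamma)$ has the law of $(\mathcal I_\gamma,\mathcal Y_\gamma)$;*
- *the empirical c.d.f. $F'_\gamma$ of this pair satisfies $\|F'_\gamma-F_s\|_\infty\to0$, $\mathrm P'$-almost surely.*

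#### 2.2.3. Convergence under the printed conditions

The next statement is not needed for the theorems. It identifies exactly when the literal statements of [4] are true, and in all those cases the proof is that of Appendix A.

**Proposition 1.** *Assume A0.*

*(i) Under A1°, the conclusion of Theorem 1 holds if and only if A1 holds.*

*(ii) Under A2°, the conclusion of Theorem 2 holds if and only if*

$$
n_\gamma/N_\gamma\to\mu\quad\text{in }\mathrm P_y\text{-probability, for almost every }y. \tag{4}
$$

*For sampling without replacement, A2° implies (4).*

## 3. Examples

We show that A1° and A2° do not suffice when read literally.

### 3.1. Two clusters split at the median

Let $F(\tau)=1/2$. Toss a fair coin, and select either all units with $Y_k\le\tau$ or all units with $Y_k>\tau$. This is the cluster design of [4], Section 3.3, with the cut placed at the median. Popov [10] uses the same mechanism as a counterexample to results of [6].

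Here $m_\gamma=m'_\gamma=1/2$, so A0 holds, $F_s=F$ and $d_\gamma=0$. Also $c_\gamma(t,u)=(\mathbf 1_\tau(t)-\frac12)(\mathbf 1_\tau(u)-\frac12)$, whose integral against $f(t)f(u)$ is zero. Since $I_{\gamma1}\le1$ and $\mathrm P(n_\gamma=0)=2^{-N_\gamma}$, A1° holds. Yet $F_\gamma(\tau)\in\{0,1\}$, so $D_\gamma\ge1/2$. Condition A1 excludes this design because $\kappa_\gamma(\tau)=1/16$.

### 3.2. Occasional repeated selection of the largest unit

Let $f$ be the standard exponential density, and let $N=N_\gamma$ run through all integers $N\ge2$. Let $B_N$ be the event that the fractional part of $F(Y_1)+\dots+F(Y_N)$ is less than $1/N$. Given $Y_1,\dots,Y_{N-1}$, this event has probability $1/N$. Hence the $B_N$ are independent, and by the Borel–Cantelli lemma infinitely many occur almost surely.

Select every unit once. On $B_N$, select the unit with the strictly largest response, if there is one, $N$ more times. Then

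$$
0\le m_\gamma(t)-1\le\min\{1,\,NF(t)^{N-1}\},
$$

so A0 holds with $m=1$. The sample is nonempty and is determined by the responses, so (3a) is trivial. If $y$ is regular and $\alpha$ is real, then $\max_{k\le N}y_k>\alpha$ for large $N$. The sum in (3b) is then at most $N^2F(\alpha)^{N-1}$ in absolute value. Thus A2° holds.

On $B_N$, however, $F_\gamma$ almost surely has a jump larger than $1/2$, so $D_\gamma\ge1/4$ infinitely often. No coupling that keeps the responses can change this, because the sample is a function of the responses.

## 4. Conclusion

Uniform convergence under informative selection reduces, through (1), to a mean and a variance at each fixed threshold. The dependence among the selected units enters only in that variance. The almost sure form needs, in addition, the strong law and one application of Markov's inequality.

## Appendix A: Proofs of Theorems 1 and 2

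For $\alpha\in(-\infty,\infty]$, put

$$
G_\gamma(\alpha)=\frac1{N_\gamma}\sum_{k\in U_\gamma}\mathbf 1_\alpha(Y_k)I_{\gamma k},\qquad G_s(\alpha)=\int\mathbf 1_\alpha\,mf\,d\lambda .
$$

We apply the following lemma first to the joint law of sample and responses, and then to the design with the responses fixed.

**Lemma 1.** *Assume A0, and let $Q_\gamma$ be any laws for $(\mathcal I_\gamma,\mathcal Y_\gamma)$. If $G_\gamma(\alpha)\to G_s(\alpha)$ in $Q_\gamma$-probability for every $\alpha\in(-\infty,\infty]$, then $\mathrm E_{Q_\gamma}[D_\gamma^2]\to0$.*

**Proof.** We first prove (1). Fix $\alpha\in\mathbb R$, and let $a=K(\alpha)$ and $b=H(\alpha)$. If $a<K(t)<b$, then $t>\alpha$, so $H(t)\ge b$. If $b<K(t)<a$, then $t<\alpha$, so $H(t)\le b$. In either case $|H(t)-K(t)|\ge|b-K(t)|$. Since $K$ is continuous, it maps the measure $dK$ to the uniform law on $[0,1]$. Therefore

$$
\int|H-K|\,dK\ge\int_{\min(a,b)}^{\max(a,b)}|b-u|\,du=\frac{(b-a)^2}2,
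$$

and the supremum over $\alpha$ gives (1).

For real $t$, we have $F_\gamma(t)=G_\gamma(t)/G_\gamma(\infty)$ whenever the denominator is positive, and the denominator tends in probability to $\mu>0$. So $F_\gamma(t)\to F_s(t)$ in probability and, being bounded, in mean. By (1), Fubini's theorem and bounded convergence,

$$
\mathrm E_{Q_\gamma}[D_\gamma^2]\le2\int\mathrm E_{Q_\gamma}|F_\gamma(t)-F_s(t)|\,dF_s(t)\to0.\qquad\square
$$

### A.1. Proof of Theorem 1: Uniform $L_2$ convergence

Fix $\alpha\in(-\infty,\infty]$. By A0 and dominated convergence,

$$
\mathrm E[G_\gamma(\alpha)]=\int\mathbf 1_\alpha\, m_\gamma f\,d\lambda\to G_s(\alpha).
$$

The variables $X_k=\mathbf 1_\alpha(Y_k)I_{\gamma k}$ are exchangeable, and conditioning on $(Y_1,Y_2)$ gives $\operatorname{Cov}(X_1,X_2)=\kappa_\gamma(\alpha)$. Hence

$$
\operatorname{Var}G_\gamma(\alpha)=\frac{\operatorname{Var}X_1}{N_\gamma}+\Bigl(1-\frac1{N_\gamma}\Bigr)\kappa_\gamma(\alpha). \tag{5}
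$$

This tends to zero by A1, since $\operatorname{Var}X_1\le\mathrm E[I_{\gamma1}^2]$. Chebyshev's inequality and Lemma 1 finish the proof. $\square$

### A.2. Proof of Theorem 2: Uniform almost sure convergence

**Convergence with the responses fixed.** For each $\alpha\in(-\infty,\infty]$, almost every $y$ satisfies

$$
\frac1{N_\gamma}\sum_{k\in U_\gamma}\mathbf 1_\alpha(y_k)\,m_\gamma(y_k)\to G_s(\alpha). \tag{6}
$$

Indeed, for $\gamma\ge j$ the function $m_\gamma$ lies between $\underline m_j=\inf_{l\ge j}m_l$ and $\overline m_j=\sup_{l\ge j}m_l\le M$. By the strong law, the limit points of the left side lie almost surely between $\int\mathbf 1_\alpha\underline m_jf\,d\lambda$ and $\int\mathbf 1_\alpha\overline m_jf\,d\lambda$. Both bounds tend to $G_s(\alpha)$ as $j\to\infty$, by dominated convergence.

Outside a single null set, (6) holds for all rational $\alpha$ and for $\alpha=\infty$. It then holds for every $\alpha$, because its left side is monotone in $\alpha$ and $G_s$ is continuous. Almost every $y$ is also regular. This is the classical Glivenko–Cantelli theorem, which follows from (1) and the case $m_\gamma\equiv1$ of (6).

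Fix such a $y$. For every $\alpha$, (3b) and (6) give $\mathrm E_y[G_\gamma(\alpha)]\to G_s(\alpha)$, and (3a) gives $\operatorname{Var}_yG_\gamma(\alpha)\to0$. By Chebyshev's inequality and Lemma 1,

$$
\varepsilon_\gamma(y):=\bigl(\mathrm E_y[D_\gamma^2]\bigr)^{1/3}\to0\qquad\text{for almost every }y. \tag{7}
$$

**Construction of $\mathcal I'_\gamma$.** Write $D_\gamma(i,y)$ for the error of sample $i$ when the responses are $y$. It is a Borel function of $y$, since the supremum may be taken over rational $\alpha$. Call $i$ *good* if $D_\gamma(i,y)\le\varepsilon_\gamma(y)$, and let $p_\gamma(y)$ be the $\mathrm P_y$-probability of a good sample. Markov's inequality for $D_\gamma^2$ gives

$$
p_\gamma(y)\ge1-\varepsilon_\gamma(y).
$$

This also holds when $\varepsilon_\gamma(y)=0$, since then $\mathrm P_y(D_\gamma=0)=1$.

Assign to each sample $i$ an interval of length $g_\gamma(i,y)$, closed on the left and open on the right. Following a fixed enumeration of $\mathbb N^{N_\gamma}$, lay the intervals of the good samples end to end from $0$, and the remaining intervals end to end from $p_\gamma(y)$. Together they partition $[0,1)$. With $y=Y(\omega)$, let $\mathcal I'_\gamma(\omega,x)$ be the sample whose interval contains $x$, and set $\mathcal I'_\gamma(\omega,1)=0$.

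The endpoints are countable sums of Borel functions of $y$, so $\mathcal I'_\gamma$ is measurable. For each $\omega$, it equals $i$ on a set of $x$ of measure $g_\gamma(i,Y(\omega))$. Thus $(\mathcal I'_\gamma,\mathcal Y'_\gamma)$ has the required law.

Finally, let $y=Y(\omega)$ satisfy (7), and let $x<1$. For all large $\gamma$ we have $x<1-\varepsilon_\gamma(y)\le p_\gamma(y)$. The sample $\mathcal I'_\gamma(\omega,x)$ is then good, so

$$
\|F'_\gamma-F_s\|_\infty(\omega,x)\le\varepsilon_\gamma(y)\to0.\qquad\square
$$

## Appendix B: Proof of Proposition 1

We use the identity $G_\gamma(\alpha)=F_\gamma(\alpha)G_\gamma(\infty)$, which also holds for the empty sample. Note that $G_\gamma(\infty)=n_\gamma/N_\gamma$.

### B.1. Proof of part (i)

Sufficiency is Theorem 1. Conversely, under A1°, the calculation of Section A.1 at $\alpha=\infty$ gives $G_\gamma(\infty)\to\mu$ in $L_2$. If also $D_\gamma\to0$ in $L_2$, then for real $\alpha$,

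$$
|G_\gamma(\alpha)-G_s(\alpha)|\le|G_\gamma(\infty)-\mu|+\mu D_\gamma\to0\quad\text{in }L_2.
$$

So $\operatorname{Var}G_\gamma(\alpha)\to0$, and (5) gives $\kappa_\gamma(\alpha)\to0$. $\square$

### B.2. Proof of part (ii)

Under A2°, Section A.2 shows that, for almost every $y$, $G_\gamma(\alpha)\to G_s(\alpha)$ in $\mathrm P_y$-probability at every real $\alpha$. Condition (4) is the same statement at $\alpha=\infty$. If it holds, Lemma 1 gives (7), and the construction applies unchanged.

For the converse we use a theorem of Blackwell and Dubins [2]: if uniformly bounded variables $Z_\gamma$ tend to zero almost surely and the $\sigma$-fields $\mathscr F_\gamma$ increase, then $\mathrm E[Z_\gamma\mid\mathscr F_\gamma]\to0$ almost surely. Given a coupling as in Theorem 2, take $Z_\gamma=\|F'_\gamma-F_s\|_\infty$ and $\mathscr F_\gamma=\sigma(\mathcal Y'_\gamma)$. We obtain $\mathrm E_y[D_\gamma]\to0$ for almost every $y$. Choose a real $\alpha$ with $F_s(\alpha)>0$. Then $F_\gamma(\alpha)\to F_s(\alpha)$ and $G_\gamma(\alpha)\to\mu F_s(\alpha)$ in $\mathrm P_y$-probability, and division gives (4).

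Finally, if all $I_{\gamma k}\le1$, then for real $\alpha$,

$$
|G_\gamma(\infty)-\mu|\le|G_\gamma(\alpha)-G_s(\alpha)|+\frac{\#\{k\in U_\gamma:y_k>\alpha\}}{N_\gamma}+\bigl(\mu-G_s(\alpha)\bigr).
$$

For almost every $y$, the right side tends in $\mathrm P_y$-probability to $1-F(\alpha)+\mu-G_s(\alpha)$. This is arbitrarily small for large $\alpha$, which proves (4). $\square$
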